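\documentclass{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{String Diagrams in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which equations between string diagrams hold for finite-dimensional vector spaces over an arbitrary field of characteristic $p>0$. In characteristic zero they are known to be just the consequences of the axioms of traced symmetric monoidal categories. We prove that over an infinite field of characteristic $p$ a single further law suffices, namely $\Tr(f^p)=\Tr(f)^p$, and that over the field with $q$ elements one only has to add $s^q=s$ for scalars. We also give complete axioms for compact categories, for hypergraph categories, and for dagger compact categories with respect to any involution of the field. The proofs pass through Frobenius monoids, which allow a symmetric diagram to be folded onto its quotient.
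\end{abstract}
\maketitle

\section{Introduction}

A \emph{string diagram} describes how to combine linear maps by composition, tensor product, and partial trace. Deforming the diagram does not change the result. A \emph{completeness theorem} says conversely that every equation valid for all linear maps has such a graphical proof. Hasegawa, Hofmann, and Plotkin proved this for traced symmetric monoidal categories and compact categories~\cite{hhp}. Selinger extended it to dagger compact categories~\cite{selinger:complete}, and Kissinger to hypergraph categories, whose wires may branch~\cite{kissinger}.

All three theorems assume that the field has characteristic zero. Their proofs recognize a diagram by counting its isomorphisms, and in characteristic $p$ this count may vanish. This is not just a defect of the proofs, because every square matrix in characteristic $p$ satisfies the classical \emph{Fermat law}
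\begin{equation}\label{eq:fermat}
  \Tr(f^p)=\Tr(f)^p,
\end{equation}
which equates a connected diagram with a disconnected one. That leaves open what the valid equations are over fields such as $\F_2$, the natural setting for linear codes and for modular counting. A diagram can have any finite group of symmetries, and over a finite field different polynomials can define the same function, so one might expect a long list of further laws.

We solve this problem for every field of positive characteristic. Apart from the evident identities between scalars, the Fermat law is the only new one.
\begin{itemize}
  \item Section~\ref{sec:monads} formulates a version of the Fermat law in the Kleisli category of a Frobenius monad. It shows that this law folds any diagram with a symmetry of order $p$ onto its quotient.

  \item Section~\ref{sec:reduced} proves that diagrams admitting no further simplification are linearly independent. This gives complete axioms for hypergraph categories over every field of characteristic $p$.

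  \item Section~\ref{sec:traces} removes the Frobenius monoids and obtains the main result, Theorem~\ref{thm:traced}. Over an infinite field, \eqref{eq:fermat} is complete for traced symmetric monoidal categories and for compact categories. Over $\F_q$ it is complete together with $s^q=s$ for scalars $s$. Validity is decidable in polynomial time.

  \item Section~\ref{sec:daggers} does the same in the presence of a dagger, for every involution of the field, including the identity.
\end{itemize}

The closest earlier work is~\cite{hhp,selinger:complete,kissinger}. From it we take the method of evaluating diagrams in a generic interpretation built out of one of them, an idea going back to Lov\'asz~\cite{lovasz}. Bartha axiomatized the traced category of finite sets and relations under disjoint union~\cite{bartha}. We know of no earlier axiomatization in positive characteristic. Cancelling symmetries of order $p$ is familiar elsewhere: it underlies Dress's description of the prime ideals of the Burnside ring~\cite{dress}, and the modular Lov\'asz theorem of Faben and Jerrum~\cite{fabenjerrum}, developed further in~\cite{lagodzinski}. Faben and Jerrum replace the target of a graph homomorphism by its fixed points. We replace the source by its orbits, and have to derive each such step equationally, even when the quotient lies outside the language. Section~\ref{sec:diagrams} starts by fixing that language.

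\section{Diagrams}\label{sec:diagrams}

Throughout, $k$ is a field of characteristic $p>0$, and $q$ is its number of elements. If $k$ is infinite we put $q=\infty$, and omit any law that mentions $q$. Monoidal categories are taken to be strict. A \emph{scalar} is an endomorphism of the unit $I$.

A \emph{signature} $\Sigma$ consists of \emph{sorts} $A,B,\ldots$ and \emph{generators} $f \colon A_1 \otimes \cdots \otimes A_m \to B_1 \otimes \cdots \otimes B_n$. The $m+n$ inputs and outputs of $f$ are its \emph{ports}. We will form terms over $\Sigma$ in two languages. The first is that of \emph{traced categories}, by which we mean traced symmetric monoidal categories~\cite{jsv}. The second is richer.

\begin{definition}
  A \emph{hypergraph category} is a symmetric monoidal category in which each object $A$ is equipped with a special commutative Frobenius monoid, compatibly with tensor products. We write $\mu_A \colon A \otimes A \to A$ for its multiplication and $\delta_A \colon A \to A \otimes A$ for its comultiplication.
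\end{definition}

The Frobenius monoids make each object self-dual, so hypergraph categories are traced.

\begin{example}
  The category $\cat{Mat}(k)$ of finite sets and matrices over $k$ is a hypergraph category, in which $\delta$ copies basis vectors and $\mu$ is its transpose. As a traced category it is equivalent to that of finite-dimensional vector spaces. An \emph{interpretation} of $\Sigma$ assigns a finite index set to each sort and a matrix to each generator. An equation is \emph{valid over $k$} when it holds in every interpretation.
\end{example}

Terms in both languages have the following combinatorial description.

\begin{definition}
  Let $V$ be a finite set of \emph{nodes}, each having a sort. A \emph{position} $(f,v)$ consists of a generator $f$ and a list $v$ of nodes, one of the right sort for each port of $f$. A \emph{diagram} $G=(V,m,b)$ consists of such a set $V$, a finitely supported function $m$ from positions to $\mathbb{N}$, and a list $b$ of \emph{boundary} nodes, divided into inputs and outputs. Lists may contain repetitions. We say that $G$ has $m(f,v)$ \emph{boxes} at position $(f,v)$, and call this number the \emph{multiplicity}.

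  An \emph{isomorphism} of diagrams is a bijection of nodes preserving sorts, multiplicities, and the list $b$. In particular, the group $\Aut(G)$ consists of permutations of $V$ that fix each boundary node.
\end{definition}

The \emph{type} of a diagram consists of the sorts of its inputs and outputs. Tensor products are disjoint unions, while composition and trace identify output nodes with input nodes. In an interpretation, $G$ denotes the matrix with entries
\begin{equation}\label{eq:value}
  \sem{G}(x) = \sum_{\varphi(b)=x} \; \prod_{(f,v)} \sem{f}(\varphi(v))^{m(f,v)},
\end{equation}
where $\varphi$ ranges over assignments to each node of an index of its sort, and $0^0=1$.

\begin{definition}
  A \emph{source} of a node is an occurrence of it as an output of a box or as an input of the diagram. A \emph{target} is an occurrence as an input of a box or as an output of the diagram. A \emph{loop} is a node with neither sources nor targets. A \emph{network} is a diagram in which every node other than a loop has exactly one source and exactly one target, counting boxes with multiplicity. Such nodes are called \emph{wires}.
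\end{definition}

We use the standard coherence theorems. Morphisms of the free hypergraph category on $\Sigma$ are precisely isomorphism classes of diagrams~\cite{kissinger,bonchietal}. Morphisms of the free traced category on $\Sigma$ are precisely isomorphism classes of networks~\cite{hhp,selinger:survey}. An equation \emph{follows from} given laws when it holds in the quotient of the free category by the congruence that their instances generate. In an instance, variables such as $f$ in~\eqref{eq:fermat} stand for arbitrary morphisms of that free category.

\section{Frobenius monads}\label{sec:monads}

This section works in hypergraph categories. A symmetry of a diagram may fix some nodes while rotating others. The fixed nodes then act as a parameter shared by all the rotating parts, so we need a Fermat law with parameters.

A Frobenius monoid $X$ induces a Frobenius monad $X \otimes -$; see~\cite{street}, and~\cite{heunenkarvonen} for its Kleisli category. Because $X$ is self-dual, we may regard Kleisli morphisms from $A$ to $B$ as morphisms $X \otimes A \to B$. Endomorphisms can then be multiplied in two ways.

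\begin{definition}
  The \emph{Kleisli composite} of $f,g \colon X \otimes A \to A$ is
  \[
    g \bullet f = g \circ (\id_X \otimes f) \circ (\delta_X \otimes \id_A).
  \]
  The \emph{convolution} of any two parallel morphisms is $f * g = \mu \circ (f \otimes g) \circ \delta$. Write $f^{\bullet n}$ and $f^{*n}$ for the corresponding powers. The \emph{folding law} states that
  \begin{equation}\label{eq:folding}
    \Tr_A(f^{\bullet p}) = \Tr_A(f^{*p}) \colon X \to I
  \end{equation}
  for all $f \colon X \otimes A \to A$.
\end{definition}

In $\cat{Mat}(k)$, a Kleisli morphism is a family of matrices indexed by $X$, and convolution is entrywise multiplication. So if $k$ is finite, all morphisms satisfy
\begin{equation}\label{eq:entrywise}
  f^{*q}=f.
\end{equation}

\begin{lemma}\label{lem:sound}
  The folding law and the Fermat law are valid over $k$.
\end{lemma}
\begin{proof}
  The entry of $\Tr_A(f^{\bullet p})$ at $x$ is $\sum_a \prod_{i \in \mathbb{Z}/p} f(x,a_i,a_{i+1})$, where $a$ ranges over $p$-tuples of indices. Rotating $a$ does not change its summand, and nonconstant tuples have orbits of size $p$. What remains is $\sum_a f(x,a,a)^p$, with $a$ now a single index, and this is the entry of $\Tr_A(f^{*p})$. It also equals $(\sum_a f(x,a,a))^p$, which gives~\eqref{eq:fermat} for $X=I$.
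\end{proof}

A sort-preserving function $\varphi$ on the nodes of $G$ pushes multiplicities forward by $(\varphi_* m)(f,w) = \sum_{\varphi(v)=w} m(f,v)$. If $\sigma \in \Aut(G)$, and $\pi$ sends each node to its $\sigma$-orbit, write $G/\sigma$ for the diagram $(\pi(V),\pi_*m,\pi(b))$. This identifies nodes but keeps all boxes.

The left-hand side of~\eqref{eq:folding} looks like a very special symmetric diagram, since only neighbouring copies of $f$ are joined. The next proposition shows that it is in fact the general case.

\begin{proposition}\label{prop:fold}
  If $\sigma \in \Aut(G)$ has order $p$, then $G=G/\sigma$ follows from the folding law.
\end{proposition}
\begin{proof}
  Let $x$ list the nodes fixed by $\sigma$; these include the boundary. Let $a_0$ list one node from each remaining orbit, and put $a_j=\sigma^j(a_0)$ for $j \in \mathbb{Z}/p$. Write $X$ and $A$ for the tensor products of the sorts in $x$ and $a_0$. A position is either fixed by $\sigma$, in which case all its nodes are in $x$, or has an orbit of size $p$. Choosing one position from each orbit of size $p$ gives
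  \[
    m = e + \sum_{i \in \mathbb{Z}/p} \sigma^i_* n,
  \]
  where $e$ and $n$ are the restrictions of $m$ to the fixed and to the chosen positions.

  Let $f \colon X \otimes A^{\otimes p} \to A^{\otimes p}$ be the diagram with nodes $V$, multiplicities $n$, inputs $(x,a_0,\ldots,a_{p-1})$, and outputs $(a_1,\ldots,a_{p-1},a_0)$. The diagram $\Tr(f^{\bullet p})$ arises from $p$ copies of $f$ by identifying all copies of $x$, and identifying $a_{j+1}$ in copy $i$ with $a_j$ in copy $i+1$, for all $i,j \in \mathbb{Z}/p$. Sending $a_j$ in copy $i$ to $a_{i+j}$ therefore identifies its nodes with $V$, and its multiplicities with $\sum_i \sigma^i_* n$.

  As every node of $f$ is an input, $f^{*p}$ is just $f$ with multiplicities $pn$. Taking its trace identifies all the lists $a_j$. So $\Tr(f^{*p})$ has nodes $\pi(V)$ and multiplicities $p\,\pi_* n = \pi_* \sum_i \sigma^i_* n$.

  Finally, let $W$ be the diagram with nodes $x$, multiplicities $e$, the inputs of $G$, and the outputs of $G$ followed by $x$. Then
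  \[
    G = \big(\id \otimes \Tr(f^{\bullet p})\big) \circ W, \qquad
    G/\sigma = \big(\id \otimes \Tr(f^{*p})\big) \circ W,
  \]
  and~\eqref{eq:folding} equates the two.
\end{proof}

\begin{example}\label{ex:copies}
  Let $C$ be a diagram with empty boundary and at least one node, and write $C^{[n]}$ for the result of multiplying its multiplicities by $n$. Rotating $p$ disjoint copies of $C$ shows that $\sem{C}^p = \sem{C^{[p]}}$. By induction $\sem{C}^{p^j} = \sem{C^{[p^j]}}$.
\end{example}

\begin{example}
  The parameter $X$ cannot be dispensed with. For a generator $g \colon X \otimes A \to I$, the identity $(\sum_a g(x,a))^p = \sum_a g(x,a)^p$ equates two nonisomorphic connected diagrams of type $X \to I$. Laws between scalars never change the part of a diagram connected to its boundary, so they cannot prove it.
\end{example}

\section{Reduced diagrams}\label{sec:reduced}

We now show that the two laws of the previous section are complete. It will be convenient to allow a bound $r$ other than $q$; it is always $\infty$ or a power of $p$ greater than $1$.

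\begin{definition}
  A diagram is \emph{$r$-reduced} when it has no automorphism of order $p$ and all its multiplicities are less than $r$.
\end{definition}

\begin{lemma}\label{lem:reduce}
  It follows from~\eqref{eq:folding} and~\eqref{eq:entrywise} that each diagram equals a $q$-reduced one with at most as many nodes.
\end{lemma}
\begin{proof}
  If there is an automorphism of order $p$, Proposition~\ref{prop:fold} lowers the number of nodes and keeps the number of boxes. If some position $(f,v)$ has at least $q$ boxes, then $q$ of them form an occurrence of $f^{*q}$. Then~\eqref{eq:entrywise} lowers the number of boxes and keeps the number of nodes. So this process terminates.
\end{proof}

Either step may enable the other, and it is not evident that the outcome is unique. Uniqueness will follow from the next proposition. Call a family of diagrams of the same type \emph{independent} when no nontrivial finite $k$-linear combination of them vanishes in every interpretation.

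\begin{proposition}\label{prop:independent}
  Pairwise nonisomorphic $q$-reduced diagrams of the same type are independent.
\end{proposition}
\begin{proof}
  Suppose that $\sum_G c_G \sem{G}=0$ in every interpretation, where the sum is finite and nonempty and each $c_G \neq 0$. Discard the sorts and generators that do not occur. Let $\ell_G(A)$ be the number of loops of sort $A$ in $G$, and let $G^\circ$ be $G$ without its loops. Then
  \[
    \Aut(G) = \Aut(G^\circ) \times \prod_A S_{\ell_G(A)}.
  \]
  Hence $\ell_G(A)<p$, and by Cauchy's theorem $p$ does not divide $|\Aut(G^\circ)|$.

  Among the diagrams $G^\circ$, choose one with the most nodes, say $H=(V,m_H,b_H)$. Take any $d_A \in \F_p$ for each sort $A$, and any $t_{f,v} \in k$ for each position $(f,v)$ on $V$. Interpret $A$ as the set of nodes of $H$ of sort $A$, together with fewer than $p$ extra indices that make its size congruent to $d_A$. Let $\sem{f}(v)$ be $t_{f,v}$ when $v$ consists of nodes of $H$, and $0$ otherwise.

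  Every node of $G^\circ$ lies on a box or on the boundary. So assignments that use an extra index contribute nothing to the entry of $\sem{G^\circ}$ at $b_H$, and~\eqref{eq:value} becomes
  \[
    \sem{G}(b_H) = \prod_A d_A^{\ell_G(A)} \cdot P_G(t), \qquad
    P_G(t) = \sum_\varphi t^{\varphi_* m_G}.
  \]
  Here $\varphi$ ranges over the sort-preserving functions from the nodes of $G^\circ$ to $V$ with $\varphi(b_G)=b_H$, and $t^m$ abbreviates $\prod t_{f,v}^{m(f,v)}$.

  Each polynomial function of $t$ is represented by a unique polynomial with all exponents less than $q$. For finite $k$ one finds it by repeatedly replacing $t_{f,v}^q$ with $t_{f,v}$, which does not change the set of variables occurring in a monomial. Let us compute the coefficient of $t^{m_H}$ in this representative of $P_G$. If $\varphi$ contributes to it, then $\varphi_* m_G$ and $m_H$ have the same support. Since $H$ has no loops, $\varphi$ is then surjective, and hence bijective by the choice of $H$. Thus the exponents $\varphi_* m_G$ are already less than $q$, so $\varphi_* m_G=m_H$, and $\varphi$ is an isomorphism. Conversely each isomorphism contributes $1$. The coefficient is therefore $|\Aut(H)|$ if $G^\circ \cong H$, and $0$ otherwise.

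  Dividing by $|\Aut(H)|$, we conclude that
  \[
    \sum_{G^\circ \cong H} c_G \prod_A d_A^{\ell_G(A)} = 0
  \]
  for all choices of $d_A \in \F_p$. The diagrams in this nonempty sum are nonisomorphic, so their exponent vectors $\ell_G$ are distinct. All exponents are less than $p$, so these monomials are linearly independent as functions of $d$. This contradicts $c_G \neq 0$.
\end{proof}

\begin{theorem}\label{thm:hypergraph}
  An equation in the language of hypergraph categories is valid over $k$ if and only if it follows from the folding law~\eqref{eq:folding} together with, if $k$ is finite, the law~\eqref{eq:entrywise}. An invalid equation between diagrams with at most $n$ nodes fails in an interpretation whose index sets have fewer than $n+p$ elements.
\end{theorem}
\begin{proof}
  The laws are valid by Section~\ref{sec:monads}. By Lemma~\ref{lem:reduce} they turn both sides of any equation into $q$-reduced diagrams. If these are isomorphic, the equation follows from the laws. If not, the proof of Proposition~\ref{prop:independent} refutes it in an interpretation of the stated size.
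\end{proof}

\section{Traces}\label{sec:traces}

Folding a network generally produces a diagram that is not a network. So Theorem~\ref{thm:hypergraph} does not yet provide derivations within the language of traced categories. This section supplies them, and uses folding only to tell normal forms apart.

Call two nodes adjacent when they lie on a common box. Each network then decomposes uniquely as
\begin{equation}\label{eq:components}
  N = N_0 \otimes \bigotimes_C C^{n_C},
\end{equation}
where $N_0$ is the union of the components that meet the boundary, and $C$ runs through the isomorphism classes of \emph{closed components}. These come in three kinds: loops, boxes without ports, and \emph{proper} components, which are connected networks with empty boundary and at least one wire.

In a network, a box with a port is determined by its position. An automorphism that fixes a wire therefore fixes the boxes at its ends, and one that fixes a box fixes all its wires. Consequently $\Aut(N_0)$ is trivial, and the automorphism group of a proper component acts freely on its wires and on its boxes.

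\begin{lemma}\label{lem:unwind}
  If a proper component $C$ has an automorphism of order $p$, then $C=\Tr(f^p)$ for a network $f$ such that $\Tr(f)$ is a proper component with fewer boxes.
\end{lemma}
\begin{proof}
  Call the automorphism $\sigma$. Because it acts freely, there is a connected network $D$ with one box for each orbit of boxes and one wire for each orbit of wires. Choose a box $\beta$ in each orbit, and give $\sigma^i(\beta)$ \emph{level} $i \in \mathbb{Z}/p$. Along a wire of $C$, the level of the target minus the level of the source depends only on the orbit $w$ of that wire. Represent this difference by $h(w) \in \{0,\ldots,p-1\}$.

  Cut each wire $w$ of $D$ at $h(w)$ points. At each cut, make the upstream end an output and the downstream end an input, listing inputs and outputs in the same order. The resulting endomorphism $f$ has $\Tr(f)=D$. In $\Tr(f^p)$, the wire that leaves a box in copy $i$ of $f$ along $w$ passes to the next copy at each cut. It thus reaches its target in copy $i+h(w)$. Every piece of cut wire lies on such a path, so no loops arise. Sending the boxes in copy $i$ to those of level $i$ gives an isomorphism $\Tr(f^p) \cong C$.
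\end{proof}

\begin{definition}
  A network is \emph{$r$-normal} when none of its proper components has an automorphism of order $p$, it has fewer than $p$ loops of each sort, and all exponents $n_C$ in~\eqref{eq:components} are less than $r$.
\end{definition}

\begin{lemma}\label{lem:normal}
  In traced categories, it follows from the Fermat law that each network equals an $\infty$-normal one. Together with $s^q=s$ for scalars $s$, it follows that each network equals a $q$-normal one.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:unwind} and induction on the number of boxes, \eqref{eq:fermat} turns each proper component into a power of one without automorphisms of order $p$. The instance $f=\id_A$ of~\eqref{eq:fermat} turns $p$ loops of sort $A$ into one. Finally, $s^q=s$ lowers any exponent $n_C \geq q$.
\end{proof}

A normal network need not be reduced, because it may have $p$ identical components. Expanding exponents in base $p$ repairs this without losing information.

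\begin{lemma}\label{lem:digits}
  There is a type-preserving injection $N \mapsto N^\flat$, on isomorphism classes, from $r$-normal networks to $r$-reduced diagrams, such that $\sem{N}=\sem{N^\flat}$ in every interpretation.
\end{lemma}
\begin{proof}
  For each proper component $C$, write $n_C = \sum_j n_{C,j}\, p^j$ with $0 \leq n_{C,j} < p$. Replace $C^{n_C}$ by the disjoint union, over all $j$, of $n_{C,j}$ copies of $C^{[p^j]}$. Leave the rest of $N$ as it is. The resulting diagram $N^\flat$ has the same value as $N$ by Example~\ref{ex:copies}.

  All nonzero multiplicities of $C^{[p^j]}$ equal $p^j$. So this connected diagram determines $C$ and $j$, and hence $N^\flat$ determines $N$. The multiplicities of $N^\flat$ are less than $r$: they are $1$ in $N_0$, they are $p^j \leq n_C$ in the new components, and they are $n_C$ for boxes $C$ without ports. Finally,
  \[
    |\Aut(N^\flat)| = \prod_{C \text{ loop}} n_C! \;\cdot \prod_{C \text{ proper}} \; \prod_j |\Aut(C)|^{n_{C,j}} \, n_{C,j}!
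  \]
  is not divisible by $p$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:traced}
  Let $k$ be a field of characteristic $p>0$. An equation in the language of traced categories, or of compact categories, holds for all finite-dimensional vector spaces over $k$ if and only if it follows from:
  \begin{itemize}
    \item $\Tr(f^p)=\Tr(f)^p$ for endomorphisms $f$;
    \item $s^q=s$ for scalars $s$, in case $k$ is finite with $q$ elements.
  \end{itemize}
  Moreover, nonisomorphic $q$-normal networks of the same type are independent.
\end{theorem}
\begin{proof}
  The last statement follows from Lemma~\ref{lem:digits} and Proposition~\ref{prop:independent}. The first law is valid by Lemma~\ref{lem:sound}, and the second holds in $\F_q$. By Lemma~\ref{lem:normal} they turn both sides of a valid traced equation into $q$-normal networks, which must then be isomorphic.

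  For compact categories we use the usual reduction~\cite{hhp,selinger:complete}. Bend each input of dual sort into an output and vice versa, both in the generators and in the given equation. This identifies each homset of the free compact category with the set of isomorphism classes of networks of a fixed type, compatibly with interpretations and with multiplication by scalars. As Lemma~\ref{lem:normal} only rewrites scalar factors, the same argument applies.
\end{proof}

By independence, allowing linear combinations of networks produces no new laws either. The normal forms are also easy to compute.

\begin{corollary}
  For fixed $k$, validity over $k$ of an equation between networks is decidable in polynomial time.
\end{corollary}
\begin{proof}
  An isomorphism between connected networks is determined by the image of one node. So one can list all automorphisms of a component, and compare two components, in polynomial time. No step of Lemma~\ref{lem:normal} increases the number of boxes or nodes, and each use of Lemma~\ref{lem:unwind} increases the number of proper components. Hence there are only linearly many steps.
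\end{proof}

\begin{example}
  The Fermat law also equates connected networks. Take a generator $g \colon A \otimes B \to A \otimes B$. The networks $\Tr(g^p)$, $\Tr\big((\Tr_A g)^p\big)$, and $\Tr\big((\Tr_B g)^p\big)$ are connected and pairwise nonisomorphic, but all three equal $\Tr(g)^p$ over $k$.
\end{example}

\section{Daggers}\label{sec:daggers}

Now let $k$ carry an involution $z \mapsto \bar z$, that is, an automorphism of order at most two. Conjugate transposition makes $\cat{Mat}(k)$ a dagger compact category. This section determines its equations.

Let $\Sigma^\dag$ be the signature with generators $f \colon A \to B$ and $f^\dag \colon B \to A$ for each generator $f \colon A \to B$ of $\Sigma$. Morphisms of the free dagger traced category on $\Sigma$ are isomorphism classes of networks over $\Sigma^\dag$. The dagger reverses all wires and exchanges the labels $f$ and $f^\dag$~\cite{selinger:survey,selinger:complete}. A \emph{dagger interpretation} is an interpretation of $\Sigma^\dag$ satisfying
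\[
  \sem{f^\dag}(w,v) = \overline{\sem{f}(v,w)}
\]
for all lists $v$ and $w$ of indices of the inputs and outputs of $f$. In characteristic zero, a nontrivial involution gives no extra equations~\cite{selinger:complete}. In a finite field, however, conjugation is itself a power.

\begin{theorem}\label{thm:dagger}
  Let $k$ be a field of characteristic $p>0$ with an involution. An equation in the language of dagger traced categories, or of dagger compact categories, holds in all dagger interpretations over $k$ if and only if it follows from the Fermat law and the following laws for scalars $s$:
  \begin{enumerate}[(a)]
    \item none, if $k$ is infinite and the involution is nontrivial;
    \item $s^\dag=s^r$, if $k$ has $r^2$ elements and the involution is nontrivial;
    \item $s^\dag=s$, and also $s^q=s$ when $k$ is finite, if the involution is trivial.
  \end{enumerate}
\end{theorem}
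\begin{proof}
  A finite field has a nontrivial involution only if its size is a square $r^2$, and then $\bar z=z^r$. So the cases are exhaustive and the laws are valid. The compact language reduces to the traced one as before~\cite{selinger:complete}.

  For (a), let $k_0$ be the fixed field, which is infinite, and choose $\omega \in k$ with $\bar\omega \neq \omega$. Fix the index sets. The difference between corresponding entries of the two sides is a polynomial $P(t,u)$ in the entries $t$ of the matrices $\sem{f}$ and the transposed entries $u$ of the matrices $\sem{f^\dag}$. If the equation holds in dagger interpretations, then $P(x+\omega y,x+\bar\omega y)$ vanishes for all vectors $x,y$ over $k_0$, and so is the zero polynomial. This substitution is invertible over $k$, so $P=0$. The equation therefore holds in all interpretations of $\Sigma^\dag$, and Theorem~\ref{thm:traced} applies.

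  For (b), first make both sides $\infty$-normal. Then repeatedly replace $r$ copies of a closed component $C$ by one copy of $C^\dag$. This lowers the number of components, and $\Aut(C^\dag) \cong \Aut(C)$, so we arrive at $r$-normal networks. By Lemma~\ref{lem:digits} it now suffices to show that dagger interpretations separate nonisomorphic $r$-reduced diagrams over $\Sigma^\dag$. Given such a diagram $G$, define a diagram $G'$ over $\Sigma$ with the same nodes and boundary by
  \[
    m'\big(f,(v,w)\big) = m\big(f,(v,w)\big) + r \cdot m\big(f^\dag,(w,v)\big).
  \]
  Then $\sem{G'}=\sem{G}$ in each dagger interpretation, because $\bar z=z^r$. The two multiplicities on the right are the digits of the left-hand side in base $r$. Hence the isomorphisms $G \to H$ are precisely the isomorphisms $G' \to H'$, and $G'$ is $r^2$-reduced. Every interpretation of $\Sigma$ extends to a dagger interpretation, so Proposition~\ref{prop:independent} finishes this case.

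  For (c), choose one member of each pair $\{C,C^\dag\}$ of isomorphism classes of closed components. Make both sides $\infty$-normal, use $s^\dag=s$ to make all closed components chosen ones, and then use $s^q=s$ to lower exponents. Lemma~\ref{lem:transpose} in the Appendix shows that dagger interpretations separate the resulting networks unless they are isomorphic.
\end{proof}

\section{Conclusion}

We have given complete axioms and unique normal forms for string diagrams over every field of positive characteristic, in the languages of traced, compact, dagger compact, and hypergraph categories. Without branching wires, the only difference from characteristic zero lies in the closed components. There it is accounted for by the Fermat law and by the identities that hold in the field.

Our arguments divide by the order of an automorphism group, so they do not settle the corresponding question over rings such as $\mathbb{Z}/p^2$. They also use spaces whose dimension grows with the diagram. Whether a fixed dimension suffices for traced categories over an infinite field, a question discussed for Hilbert spaces in~\cite{selinger:complete}, is not addressed here.

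\begin{thebibliography}{99}

\bibitem{bartha}
M.~Bartha.
\newblock On the completeness of the traced monoidal category axioms in $(\mathrm{Rel},+)$.
\newblock \emph{Acta Cybernetica}, 23:327--347, 2017.

\bibitem{bonchietal}
F.~Bonchi, F.~Gadducci, A.~Kissinger, P.~Soboci\'nski, and F.~Zanasi.
\newblock String diagram rewrite theory I: rewriting with Frobenius structure.
\newblock \emph{Journal of the ACM}, 69(2), 2022.

\bibitem{dress}
A.~Dress.
\newblock A characterisation of solvable groups.
\newblock \emph{Mathematische Zeitschrift}, 110:213--217, 1969.

\bibitem{fabenjerrum}
J.~Faben and M.~Jerrum.
\newblock The complexity of parity graph homomorphism: an initial investigation.
\newblock \emph{Theory of Computing}, 11:35--57, 2015.

\bibitem{hhp}
M.~Hasegawa, M.~Hofmann, and G.~Plotkin.
\newblock Finite dimensional vector spaces are complete for traced symmetric monoidal categories.
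\newblock In \emph{Pillars of Computer Science}, volume 4800 of \emph{Lecture Notes in Computer Science}, pages 367--385. Springer, 2008.

\bibitem{heunenkarvonen}
C.~Heunen and M.~Karvonen.
\newblock Reversible monadic computing.
\newblock \emph{Electronic Notes in Theoretical Computer Science}, 319:217--237, 2015.

\bibitem{jsv}
A.~Joyal, R.~Street, and D.~Verity.
\newblock Traced monoidal categories.
\newblock \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 119:447--468, 1996.

\bibitem{kissinger}
A.~Kissinger.
\newblock Finite matrices are complete for (dagger-)hypergraph categories.
\newblock arXiv:1406.5942, 2014.

\bibitem{lagodzinski}
J.~A.~G. Lagodzinski, A.~G\"obel, K.~Casel, and T.~Friedrich.
\newblock On counting (quantum-)graph homomorphisms in finite fields of prime order.
\newblock arXiv:2011.04827, 2020.

\bibitem{lovasz}
L.~Lov\'asz.
\newblock Operations with structures.
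\newblock \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:321--328, 1967.

\bibitem{selinger:survey}
P.~Selinger.
\newblock A survey of graphical languages for monoidal categories.
\newblock In \emph{New Structures for Physics}, volume 813 of \emph{Lecture Notes in Physics}, pages 289--355. Springer, 2011.

\bibitem{selinger:complete}
P.~Selinger.
\newblock Finite dimensional Hilbert spaces are complete for dagger compact closed categories.
\newblock \emph{Logical Methods in Computer Science}, 8(3:06):1--12, 2012.

\bibitem{street}
R.~Street.
\newblock Frobenius monads and pseudomonoids.
\newblock \emph{Journal of Mathematical Physics}, 45:3930--3948, 2004.

\end{thebibliography}

\appendix
\section{Proofs}

It remains to finish case (c) of Theorem~\ref{thm:dagger}. When the dagger is transposition, a box $f^\dag$ at $(w,v)$ has the same value as a box $f$ at $(v,w)$. Forgetting daggers in this way can create new symmetries, which matter when $p=2$.

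\begin{lemma}\label{lem:transpose}
  Let the involution on $k$ be trivial. Dagger interpretations separate any two nonisomorphic $q$-normal networks over $\Sigma^\dag$ of the same type whose closed components are all chosen.
\end{lemma}
\begin{proof}
  A \emph{pattern} is a finite set of boxes, labelled by generators of $\Sigma$ that have ports, together with a sort-preserving involution $\iota$ on the set of all their ports. We allow $\iota$ to have fixed points. A \emph{symmetry} is a label-preserving permutation of the boxes whose action on ports commutes with $\iota$. A pattern defines a diagram whose nodes are the orbits of $\iota$.

  In a connected pattern, two boxes can occupy the same position only if $\iota$ pairs their corresponding ports. They then form the whole pattern, which we call a \emph{twin}. A twin has a symmetry of order two. Its diagram has a single occupied position, of multiplicity $2$, and no nontrivial automorphisms. The diagram of any other connected pattern has multiplicities at most $1$, determines the pattern, and has the symmetries as its automorphisms.

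  The \emph{double} of a pattern $Q$ is the following network over $\Sigma^\dag$. Each box labelled $f$ gives two boxes, labelled $f$ and $f^\dag$. Each port $\alpha$ of $Q$ thus lifts to one input and one output, and we connect the output over $\alpha$ to the input over $\iota(\alpha)$. The symmetry group of $Q$ embeds into the automorphism group of its double.

  Let $C$ be a chosen proper component without automorphisms of order $p$. Forgetting daggers gives a connected pattern $U$ with $\sem{U}=\sem{C}$, whose double is $C \otimes C^\dag$. The two ports that a wire joins determine whether its boxes agree in carrying a dagger. By connectedness, a symmetry of $U$ therefore either is an automorphism of $C$, or exchanges the boxes with daggers and those without. For $p^j<q$ we define a diagram $D(C,j)$ in two cases.
  \begin{itemize}
    \item If $U$ has no symmetry of order $p$, put $D(C,j)=U^{[p^j]}$. Should $U$ be a twin, then $p$ is odd, so the multiplicity $2p^j$ is less than $q$ and is not a power of $p$.

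    \item If $U$ has a symmetry $\sigma$ of order $p$, it must be of the second kind. So $p=2$, and $\sigma$ fixes no box. Let $Q$ be the connected pattern of $\sigma$-orbits. Each orbit contains one box with a dagger and one without, so the double of $Q$ is $C$. Hence $Q$ has no symmetry of order two, and in particular is not a twin. Moreover $\sem{U}=\sem{Q^{[2]}}$: if $\sigma$ fixes all nodes these are the same diagram, and otherwise Proposition~\ref{prop:fold} applies. Put $D(C,j)=Q^{[2^{j+1}]}$ if $2^{j+1}<q$, and $D(C,j)=Q$ if $2^{j+1}=q$.
  \end{itemize}
  In both cases $D(C,j)$ is connected and $q$-reduced, and has value $\sem{C}^{p^j}$ by Example~\ref{ex:copies} and~\eqref{eq:entrywise}. It determines the underlying pattern $U$ or $Q$. The double of that pattern is disconnected in the first case and connected in the second, and it determines the chosen component $C$. The multiplicity then determines $j$.

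  Now let $N$ be a network as in the statement. Forget the daggers in $N_0$ and on the boxes without ports, and keep the loops. Replace each proper power $C^{n_C}$ by $n_{C,j}$ copies of $D(C,j)$ for each $j$, with $n_{C,j}$ the digits of $n_C$ in base $p$. The resulting diagram $G$ over $\Sigma$ has the same value as $N$.

  No two boxes of $N_0$ come to occupy the same position, as they would form a closed component. Starting from the boundary and following wires, we can therefore restore the daggers in $N_0$ one box at a time. The same traversal shows that every automorphism of $G$ fixes this part. Thus $G$ determines $N$, and counting automorphisms as in Lemma~\ref{lem:digits} shows that $G$ is $q$-reduced. Proposition~\ref{prop:independent} now gives the result.
\end{proof}

\end{document}
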